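# A short proof that the Černý automata have no critical extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Don, Zantema and de Bondt proved that adding any nontrivial letter to the Černý automaton with $n\ge4$ states creates a reset word shorter than $(n-1)^2$. Their proof is a long case analysis for $n\ge5$ and a computer search for $n=4$. We give a one-page proof for all $n\ge 4$ that uses no earlier result. We also give a short direct proof of their lower bounds for alphabets of three, four and five letters.

## 1. Introduction

An *automaton* is a finite set $Q$ of states together with a set of *letters*, each acting as a map $Q\to Q$. Words act from left to right, and $qw$ is the image of the state $q$ under the word $w$. A word $w$ is a *reset word* if $|Qw|=1$. The least length of a reset word is the *reset threshold*.

The Černý automaton $C_n$ has states $Q=\{0,1,\dots,n-1\}$ and two letters:
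$$qa=(q+1)\bmod n,\qquad\qquad 0b=1,\quad qb=q\ \text{ for } q\ne0 .$$
Černý [1] showed that its reset threshold is $(n-1)^2$, which is conjectured to be the largest possible for $n$ states. Automata attaining this value are called *critical*. The following theorem says that $C_n$ has no nontrivial critical extension.

**Theorem 1** (Don and Zantema [2]; Don, Zantema and de Bondt [3]). *Let $n\ge4$, and let $c:Q\to Q$ be any map other than $a$, $b$ and the identity. Then $C_n$ with the extra letter $c$ has a reset word of length less than $(n-1)^2$.*

The statement fails for $n=3$; see [3, Theorem 5].

### Previous work

The theorem appeared in [2], and the full proof for $n\ge5$ is in [3, Section 5, Theorem 7]. That proof has seven lemmas and a corollary. It treats the cases $|Qc|=n$, $|Qc|=n-1$ and $|Qc|\le n-2$ separately. For permutations, it classifies the possible cycle structures of $c$ and constructs three families of words according to the cycle lengths. For $|Qc|=n-1$, it classifies again, passes to an auxiliary permutation and rechecks the three families.

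The case $n=4$ comes from a computer enumeration [3, Theorem 6]. Such enumerations have since reached seven states [4]. I know of no other proof for general $n$.

### What is new

As in [2, 3], we look for a shortcut in Černý's reset word. The new ingredient is the following observation.

> Any two non-consecutive states can be emptied within $n+1$ steps. Černý's word takes $n+p+1$ steps to empty the consecutive states $p-1$ and $p$. So unless $c$ gives a shortcut, $c^{-1}$ must keep consecutive nonzero states consecutive.

This almost determines $c$. It replaces both classifications of cycle structures, the three families of words and the auxiliary permutation. It also covers $n=4$ without a computer. Section 2 contains the whole proof.

Section 3 is independent of Section 2. It gives a direct proof of the fixed-alphabet bounds of [3, Theorem 3]. The computer enumeration of small automata in [3] is not treated here.

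## 2. Proof of Theorem 1

A word $u$ *avoids* a set $S\subseteq Q$ if $Qu\cap S=\varnothing$. This notion is standard; see [5, Section 2.2]. If $u$ avoids the preimage of $S$ under a letter $z$, then $uz$ avoids $S$. In particular, if $u$ avoids $S$, then

- $ua$ avoids $S+1$, taken modulo $n$;
- $ub$ avoids $S\cup\{0\}$, provided that $1\notin S$.

Starting from $S=\varnothing$, these two rules give, for $x,y\in Q$:
$$ba^x\ \text{ avoids } x,\ \text{ and has length } x+1\le n; \tag{1}$$
$$\text{if } y\ge x+2,\ \text{ then }\ ba^{y-x}ba^x\ \text{ avoids } x \text{ and } y,\ \text{ and has length } y+2\le n+1. \tag{2}$$

Now let $n\ge 4$ and let $c:Q\to Q$ be any map. **Suppose that no reset word over $\{a,b,c\}$ is shorter than $(n-1)^2$.** We show that $c$ is $a$, $b$ or the identity.

**Step 1: no word gets ahead of Černý's word.** We claim that for every word $u$ over $\{a,b,c\}$ and every $p\in Q$:
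$$\text{if } u \text{ avoids } p,\ \text{ then } |u|\ge p+1; \tag{3}$$
$$\text{if } u \text{ avoids } (p-1)\bmod n \text{ and } p,\ \text{ then } |u|\ge n+p+1. \tag{4}$$

Suppose that $u$ avoids $k$ cyclically consecutive states ending at $p$, where $1\le k\le n-2$. Then $ua^{n-1-p}$ avoids $n-k,\dots,n-1$, none of which is $1$. So $ua^{n-1-p}b$ avoids $k+1$ cyclically consecutive states ending at $0$. Repeating this with $p=0$, we find that
$$u\,a^{n-1-p}b\,(a^{n-1}b)^{n-2-k}$$
avoids $n-1$ states and is therefore a reset word. Hence
$$|u|+(n-p)+n(n-2-k)\ge (n-1)^2,$$
that is, $|u|\ge(k-1)n+p+1$. Taking $k=1$ and $k=2$ gives (3) and (4).

**Step 2: preimages of consecutive states are consecutive.** By (3) with $u=c$, every state $p\ge1$ has a preimage under $c$. When this preimage is unique, call it $x_p$, and regard it as an integer between $0$ and $n-1$. Then
$$|x_p-x_{p-1}|=1\qquad\text{whenever } p\ge2 \text{ and both } x_{p-1},\,x_p \text{ are defined.} \tag{5}$$

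Otherwise, (2) gives a word $v$ of length at most $n+1$ that avoids $x_{p-1}$ and $x_p$. Then $vc$ avoids $p-1$ and $p$ and has length at most $n+2<n+p+1$, contradicting (4).

**Step 3: identifying $c$.** A sequence of distinct integers in which neighbouring terms differ by $1$ is monotone. We use this in both cases below.

*Suppose that $c$ is a permutation.* By (5), the sequence $x_1,\dots,x_{n-1}$ is monotone with unit steps. If it decreases, then $x_{n-1}\le1$. By (1), the word $ba^{x_{n-1}}c$ then avoids $n-1$ and has length at most $3<n$, contradicting (3). So the sequence increases, and it is either $1,\dots,n-1$ or $0,\dots,n-2$. Thus $c$ is the identity or $c=a$.

*Suppose that $c$ is not a permutation.* Then its image is $\{1,\dots,n-1\}$. One of these states has two preimages, and each of the others has one. By (1), whenever $x_p$ is defined, the word $ba^{x_p}c$ avoids both $0$ and $p$. Its length is $x_p+2\le n+1$.

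- By (4), avoiding $0$ and $1$ takes at least $n+2$ letters. So $x_1$ is not defined, and $x_2,\dots,x_{n-1}$ are all defined.
- By (4) with $p=0$, avoiding $n-1$ and $0$ takes at least $n+1$ letters. So $x_{n-1}=n-1$.

Now (5) forces $x_p=p$ for $p=n-1,\dots,2$. The remaining states $0$ and $1$ are the two preimages of $1$. Thus $c=b$. ∎

**Remark.** The proof is constructive. We applied (3) and (4) only to words $vc$ with $v\in\{a,b\}^*$ and $|v|\le n+1$, and Step 1 completes such a word using only $a$ and $b$. So the short reset word can be chosen to contain $c$ exactly once, among its first $n+2$ letters.

For instance, the worked example in [3] is $n=10$ and $c=(0\,1\,2)(3\,4\,5\,6)(7)(8\,9)$, in our numbering. Here $x_7=7$ and $x_8=9$ violate (5). This gives the reset word $ba^2ba^7c\,ab\,(a^9b)^6$, of length $74<81$.

## 3. Alphabets of three, four and five letters

An automaton is *basic* if its letters act as distinct maps, none of which is the identity. Let $d(n,k)$ be the largest reset threshold among basic automata with $n$ states and $k$ letters that have a reset word.

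**Theorem 2** ([3, Theorem 3]). *For $n\ge3$,*
$$d(n,5)\ge n^2-3n+2,\qquad d(n,4)\ge n^2-3n+3,\qquad d(n,3)\ge n^2-3n+4 .$$

The proof in [3] eliminates three of five letters by rewriting. It then quotes the reset threshold of the remaining two-letter automaton from Ananichev, Gusev and Volkov [6], and finally analyses the first and last letters of shortest reset words.

We use the same automata, but obtain all three bounds from one count, without [6]. The argument exploits the fact that the letters preserve the cyclic order of the states, a property whose use goes back to Eppstein [7].

**Proof.** Define five maps $\mathbb Z\to\mathbb Z$; from now on $c$ is a specific letter. Normally, $b$ adds $0$ and each of $a,c,d,e$ adds $1$. The exceptions are the following *jumps*, together with their translates by multiples of $n$. Each jump goes one unit further than the normal move.

| letter | jumps |
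|---|---|
| $a$ | none |
| $b$ | $0\to1$ |
| $c$ | $-1\to1$ |
| $d$ | $0\to2$ |
| $e$ | $-1\to1$ and $0\to2$ |

These maps are nondecreasing and commute with translation by $n$. Modulo $n$ they form an automaton that contains $C_n$. It is basic, because the identity and $a,b,c,d,e$ send the pair $(-1,0)$ to
$$(-1,0),\quad(0,1),\quad(-1,1),\quad(1,1),\quad(0,2),\quad(1,2),$$
and these pairs are distinct modulo $n$.

The alphabets $\{a,b,c,d,e\}$, $\{a,b,c,e\}$ and $\{a,b,e\}$ all admit the reset word $b(a^{n-1}b)^{n-2}$. So it suffices to prove the following claim.

> Every reset word $w$ has length at least $(n-1)(n-2)$, plus one for each of the letters $c,d$ that does not occur in $w$.

*Two tokens.* Let $w$ act on $\mathbb Z$. The differences $qw-(q-1)w$, for $q=1,\dots,n$, are nonnegative multiples of $n$ with sum $n$. So one of them equals $n$, and for that $q$ we have $qw=(q+n-1)w$.

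Place a *chaser* at $q$ and a *leader* at $q+n-1$, and apply the letters of $w$ one by one. The gap between the tokens goes from $n-1$ to $0$. It changes by at most one per step, and it decreases only when the chaser jumps and the leader does not.

Let $s$ be the first step at which the gap drops from $n-1$ to $n-2$, and let $t$ be the step at which it drops from $1$ to $0$. Since $n\ge3$, we have $s<t$. The chaser jumps at least $n-1$ times during steps $s,\dots,t$, including at $s$ and at $t$.

*The count.* Call the intervals $[jn,jn+1]$, for $j\in\mathbb Z$, *free*. Call all other intervals between consecutive integers *paid*. Every jump crosses exactly one free interval, and the chaser never moves backwards. Successive free intervals are separated by $n-1$ paid ones.

Let $P$ be the set of paid intervals lying between the free intervals that the chaser crosses at steps $s$ and $t$. Then $|P|\ge(n-1)(n-2)$. The chaser crosses every interval of $P$, and it crosses at most one paid interval per step. Hence $|w|\ge|P|\ge(n-1)(n-2)$.

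*The two extra steps.* Positions here are taken modulo $n$.

- At step $s$, the chaser crosses an interval of $P$ only if its jump is $0\to2$. The leader then starts this step at $-1$ and does not jump, so the letter is $d$.
- At step $t$, the chaser crosses an interval of $P$ only if its jump is $-1\to1$. The leader then starts this step at $0$ and does not jump, so the letter is $c$.

Thus step $s$ has not been counted if $d$ is absent from $w$, and step $t$ has not been counted if $c$ is absent. This proves the claim. ∎
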